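\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Or}{\mathsf{O}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\bl}{bl}

\begin{document}
\title{Low-Degree Testing at Every Distance\\ Over Boolean Cubes and Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

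\begin{abstract}
We study how many queries are needed to estimate the distance of a group-valued function from the polynomials of degree at most $d$. Over the Boolean cube and its slices, the known tests for general Abelian groups determine this distance only up to a multiplicative factor. They say nothing in the ``1\% regime'', where the best polynomial has small agreement with the input.

We show that for every Abelian group $G$, the distance of $f:\bool^n\to G$ from degree $d$ can be estimated to within an additive $\eps$ using $O_{d,\eps}(1)$ queries. The bound depends neither on $n$ nor on $G$. When $G$ has bounded exponent, we prove the same result on every slice whose relative weight is bounded away from $0$ and $1$. For fixed finite $G$, we also find in polynomial time a polynomial whose distance from $f$ is within $\eps$ of the minimum, on the cube and on these slices.

The proof uses no inverse theorem for the Gowers norms. Its central step shows that the top-degree coefficients of an optimal polynomial can be decoded locally from polynomials of lower degree, up to a part that may be replaced by random coefficients.
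\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A low-degree test uses a few queries to separate polynomials of degree at most $d$ from functions that are far from all such polynomials~\cite{BLR,AKKLR}. A more demanding task is to report the distance itself, up to a small additive error~\cite{PRR}. Such an estimate gives a tolerant test for any two thresholds. It also settles the 1\% regime, with no loss between the agreement that is detected and the agreement that is guaranteed.

For polynomials $\F_p^n\to\F_p$ with $p$ fixed, Hatami and Lovett~\cite{HL} showed that constantly many queries suffice. Their proof uses affine invariance and higher-order Fourier analysis. These tools do not apply to functions from $\bool^n$ to $\Z_3$, $\Z$ or $\R$, since the domain is then not a subspace over the coefficient ring.

For such functions the 99\% regime is well understood. Bafna, Srinivasan and Sudan~\cite{BSS} and Amireddy, Srinivasan and Sudan~\cite{ASS} gave constant-query tests on the cube. Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW} recently gave such tests on the slices $\bool^n_k$, the sets of points of Hamming weight $k$, for every Abelian group. The rejection probability of these tests is only known to be proportional to the distance, up to a factor depending on $d$. Local list correction on the cube~\cite{ABPSS} reaches distance $2^{-d}-\eps$, with polylogarithmically many queries.

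On the middle slice, the 1\% regime has been studied for the group $\Z_2$. Answering a question from~\cite{DDGKS}, Kalai, Lifshitz, Minzer and Ziegler~\cite{KLMZ} showed that passing a Gowers-type test implies some correlation with a non-classical polynomial. Larsen, Mittal, Richelson and Roy~\cite{LMRR} sharpened the linear case. As explained in~\cite{ABSSW}, the method of~\cite{KLMZ} does not carry over to Boolean slices with values in $\Z_3$.

In this work we estimate the distance, whatever its size.

\subsection{Our results}

Write $\delta_d(f)$ for the relative Hamming distance from $f$ to the nearest polynomial of degree at most $d$ with coefficients in $G$.

\begin{theorem}[{\bf Distance estimation over the cube}]\label{thm:cube}
For every $d\ge0$ and $\eps>0$ there is a constant $C$ such that the following holds for every Abelian group $G$ and every $n$. There is a non-adaptive algorithm that makes at most $C$ queries to $f:\bool^n\to G$ and, with probability at least $2/3$, outputs a number within $\eps$ of $\delta_d(f)$.
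\end{theorem}

\begin{theorem}[{\bf Distance estimation over slices}]\label{thm:slice}
Let $G$ be an Abelian group with $qG=0$, and let $\alpha n\le k\le(1-\alpha)n$. The conclusion of Theorem~\ref{thm:cube} holds for $f:\bool^n_k\to G$, with $C$ depending only on $d,\eps,q$ and $\alpha>0$.
\end{theorem}

For example, with constantly many queries one can tell whether a real-valued function on the cube agrees with a cubic on $1\%$ of the points or on at most $0.99\%$. One can also tell whether a $\Z_3$-valued function on the middle slice has agreement at least $1/3+2\eps$ with a cubic or at most $1/3+\eps$.

The authors of~\cite{ABSSW} ask for efficient decoding algorithms over the slice. For finite groups, our proof gives one that works at every error rate.

\begin{theorem}[{\bf Decoding at every distance}]\label{thm:decode}
Fix $d\ge1$, $\eps,\alpha>0$ and a finite Abelian group $G$. Let $f$ be a $G$-valued function on $\bool^n$, or on $\bool^n_k$ with $\alpha n\le k\le(1-\alpha)n$. Given oracle access to $f$, a randomized algorithm running in time $O_{d,\eps,\alpha,G}(n^{O(d)})$ outputs, with probability at least $2/3$, a polynomial of degree at most $d$ at distance at most $\delta_d(f)+\eps$ from $f$.
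\end{theorem}

Over $\F_2^n$, a guarantee of this form was proved for $d=1$ by Goldreich and Levin~\cite{GL} and for $d=2$ by Bri\"et and Castro-Silva~\cite{BC}. The algorithms of~\cite{TW,KLT} handle $d=2,3$ with a loss in agreement.

\begin{remark}
Our constants are very large, because the induction iterates tower-type bounds. For infinite $G$, Theorems~\ref{thm:cube} and~\ref{thm:slice} concern only the number of queries. We do not prove Theorem~\ref{thm:slice} for groups of unbounded exponent.
\end{remark}

\subsection{Technical contributions}

Beyond distance $2^{-d}$, the number of nearby polynomials can grow with $n$, so we cannot list them. We instead estimate the optimum of a general local objective, by induction on $d$. Three points need new arguments.

\begin{enumerate}
\item {\bf Decoding from lower degree.} Over a vector space, a polynomial that correlates with $f$ can be computed from $f$ and a few of its own derivatives~\cite{GL,BV}. On the cube with a general group, shifting by a fixed vector does not give a derivative of lower degree. We use restrictions to small random blocks instead. The resulting lower-degree polynomials are unknown, so we optimize over them, and we use a test to penalize choices that decode to something inconsistent. Local testability plays a similar role in~\cite{TZ}, and a similar penalty is used for graphs in~\cite{CS}.

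\item {\bf Groups of unbounded size.} We identify a class of objectives, built from boundedly many cosets, that is preserved by every step of the induction. This is why the bound in Theorem~\ref{thm:cube} is independent of $G$.

\item {\bf A local dense model.} As in~\cite{KLMZ}, we pass from the slice to the cube through a dense model. Our model preserves the agreement with every low-degree polynomial, and each of its values is computed with constantly many queries.
\end{enumerate}

\subsection{Open problems}

\paragraph{Slices over the reals.} Does Theorem~\ref{thm:slice} hold for $G=\R$, or for $k=o(n)$? Our reduction needs low-degree polynomials to behave periodically in the Hamming weight, which fails in characteristic zero.

\paragraph{A simpler estimator.} Is $\delta_d(f)$ already approximated by the distance of $f$ on a random subcube of constant dimension? Can the number of queries be made polynomial in $1/\eps$?

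\subsection{Organization}

Section~\ref{sec:prelims} contains preliminaries, and Section~\ref{sec:overview} states the general theorem that we prove by induction. Section~\ref{sec:base} treats the base cases. Sections~\ref{sec:top} to~\ref{sec:test} develop the inductive step, which is completed in Section~\ref{sec:put}. Section~\ref{sec:slices} handles slices, and Section~\ref{sec:find} gives the decoding algorithm.

\section{Preliminaries}\label{sec:prelims}

A $G$-valued function on a subset of $\bool^n$ is \emph{degree-$d$} if it has the form $\sum_{|Y|\le d}c_Yx^Y$, where $c_Y\in G$ and $x^Y=\prod_{i\in Y}x_i$. All groups are Abelian, and they are finite until Section~\ref{sec:infinite}.

A quantity is \emph{bounded} if it is at most a function of the numerical parameters in use, such as $d$ and $\eps$. It may not depend on $n$, on the groups or on the input. We assume that $n$ exceeds a bounded threshold, since otherwise the whole input can be read. Terms $o(1)$ tend to zero with $n$, uniformly in the groups and the input.

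\subsection{Known results}

\begin{theorem}[{\bf Testing over the cube}, {\cite[Theorem 1.1]{ASS}}]\label{thm:ass}
For every $d$ there is a constant $C$ such that, for every Abelian group $G$ and every $n$, some non-adaptive $C$-query test accepts all degree-$d$ functions $\bool^n\to G$ and rejects every $g$ with probability at least $\delta_d(g)/2$.
\end{theorem}

A subset $Y$ of a linearly ordered set has the \emph{ballot property} if it occupies at most half of every final segment.

\begin{proposition}[{\bf Ballot monomials}, \cite{ARS}; see {\cite[Section 2.2]{ABSSW}}]\label{prop:ballot}
Let $\Lambda$ be linearly ordered and $d\le\min\{k,|\Lambda|-k\}$. Every degree-$d$ function $\bool^\Lambda_k\to G$ is a $G$-linear combination of monomials $x^Y$ with $|Y|\le d$ and $Y$ having the ballot property.
\end{proposition}

We use two more standard facts. First, a non-zero degree-$d$ function on the cube is non-zero on at least a $2^{-d}$ fraction of the points (the \emph{distance lemma}). Second, a real function on $\Lambda^n$ of Efron--Stein degree at most $d$ satisfies $\|g\|_4\le O_{d,|\Lambda|}(1)\|g\|_2$ (\emph{hypercontractivity}, \cite[Chapter 10]{OD}). By Minkowski's inequality, the same bound holds for functions with values in a Euclidean space.

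\subsection{Labelings and views}

Fix a dyadic rational $\rho\in(0,1)$, which counts as a numerical parameter. Theorem~\ref{thm:cube} needs only $\rho=1/2$.

An \emph{alphabet} is a set $\Gamma=\bool^c$ with $\rho|\Gamma|$ an integer. We regard it as the group $\Z_2^c$ when convenient. A \emph{labeling} is a map $h:[n]\to\Gamma$, and random labelings are uniform. A map $\sigma:\Lambda\to\Gamma$ is \emph{balanced} if all its fibers have the same size. Let $\Omega(\Gamma)$ be the slice of $\bool^\Gamma$ of weight $\rho|\Gamma|$, whose points we regard as maps $\Gamma\to\bool$.

For $P:\bool^n\to G$ and $F:\Gamma^n\to A$, and for $h\in\Gamma^n$ and $\iota\in\Lambda^n$, define the \emph{views}
\[
P_h=\big(P(\sigma\circ h)\big)_{\sigma\in\Omega(\Gamma)},\qquad
F_\iota=\big(F(\sigma\circ\iota)\big)_{\sigma:\Lambda\to\Gamma\text{ balanced}}.
\]
If $P$ is degree-$d$, then $P_h$ is a degree-$d$ function on $\Omega(\Gamma)$. The view of a \emph{point} $i\in[n]$ is its label $h(i)$. In each case, the view at $\iota$ determines the view at every balanced image of $\iota$.

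Suppose that boundedly many labelings are each uniform, and that their joint values at the $n$ coordinates are i.i.d.\ with fixed dyadic probabilities. Then they are all balanced images of one random labeling over a bounded alphabet. We use this without further comment.

\subsection{Simple functions and procedures}

\begin{definition}[{\bf Simple function}]
A real function $\Phi$ on a group is \emph{$m$-simple} if $|\Phi|\le m$ and there are $m$ cosets of subgroups such that $\Phi(a)$ depends only on which of them contain $a$. It is \emph{simple} if $m$ is bounded.
\end{definition}

By inclusion--exclusion, the simple functions are exactly the linear combinations of boundedly many coset indicators with bounded coefficients. Any bounded function of boundedly many simple functions is simple.

A \emph{procedure} holds elements of fixed groups and runs for a bounded number of steps. In one step it may do one of the following:
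\begin{itemize}
\item apply a fixed affine map (a homomorphism plus a constant) to the elements it holds;
\item branch on a coin toss, or on whether an element is zero;
\item for a fixed homomorphism $L$ and an element $b$ that it holds, learn whether $L(u)=b$ is solvable and, if so, draw a uniform solution.
\end{itemize}
Its output is a bounded number determined by the branches taken.

\begin{lemma}[{\bf Closure}]\label{lem:closure}
The expected output of a procedure is a simple function of its input.
\end{lemma}
\begin{proof}
Use backward induction on the steps. Only the third kind of step needs an argument. Solvability is membership in a subgroup. Next, let $C$ be a coset of pairs $(\text{state},u)$. The pairs in $C$ that satisfy $L(u)=b$ form a coset $C'$, or the empty set. All non-empty fibers of $C'$ over states have the same size, and so do all non-empty solution sets. Hence the probability of landing in $C$ is a constant in $[0,1]$ times the indicator of the projection of $C'$, which is a coset or empty.
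\end{proof}

\begin{remark}\label{rem:lists}
If a procedure holds a bounded list of all elements of a subgroup, it can also solve boundedly many congruences modulo that subgroup and draw a uniform solution. It tries every tuple of residues. Distinct tuples have disjoint solution sets, and the non-empty ones have equal size.
\end{remark}

\section{The General Theorem and Proof Overview}\label{sec:overview}

An \emph{unknown} $X$ is a tuple with boundedly many components. Each component is a point or a group-valued polynomial on $\bool^n$ of specified degree. Its view $X_h$ is the tuple of views of its components.

\begin{definition}[{\bf Problems and estimators}]
A \emph{problem} consists of a bounded alphabet $\Gamma$, a group $A$, a kind of unknown, and a simple \emph{payoff} $\Phi$. For an \emph{input} $F:\Gamma^n\to A$, put
\[
\val(F,X)=\E_{h\in\Gamma^n}\Phi(F(h),X_h),\qquad \opt(F)=\max_X\val(F,X).
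\]
An \emph{$\eps$-estimator} consists of a bounded alphabet $\Lambda$ and a simple function $\Psi$ such that
$\big|\E_{\iota\in\Lambda^n}\Psi(F_\iota)-\opt(F)\big|\le\eps$ for every input $F$. A kind of unknown is \emph{estimable} if each of its problems has an $\eps$-estimator for every $\eps>0$.
\end{definition}

The alphabet of an estimator may always be enlarged. By averaging independent runs, we may assume that the output is accurate with high probability. We may also rescale so that $\Phi$ takes values in $[0,1]$, and then clip $\Psi$ to $[0,1]$.

\begin{theorem}[{\bf Estimating local objectives}]\label{thm:general}
For every $d\ge0$, degree-$d$ polynomials are estimable.
\end{theorem}

Agreement with $f$ is the payoff $\one[f(x)=P(x)]$, so this implies Theorem~\ref{thm:cube} for finite groups. The induction produces payoffs that read $P$ at many correlated points, which is why we need the general statement.

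\paragraph{Passing to the top form.} Call the degree-$d$ coefficients of a polynomial its \emph{top form}. For a fixed top form, optimizing the other coefficients is a problem of degree $d-1$. The estimator for that problem can be simulated from local information about the top form, so it defines a payoff for top forms (Section~\ref{sec:top}).

\paragraph{Decoding.} Let $T^*$ be the top form of an optimal polynomial. We find a subgroup $N\le G$ and a bounded set $B$ of coordinates with two properties (Section~\ref{sec:decode}). First, adding a random $N$-valued top form to $T^*$ barely lowers its value. Second, away from $B$, local information about $T^*\bmod N$ can be decoded from the input, with the help of boundedly many polynomials of degree $d-1$.

\paragraph{Testing.} We treat $B$ and these polynomials as a new unknown. Its payoff is the value of whatever is decoded, minus a penalty if the decoded function fails a test for being a top form (Section~\ref{sec:test}). This new problem has degree $d-1$, and its optimum recovers the original one (Section~\ref{sec:put}).

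\section{Constants, Points and Tuples}\label{sec:base}

\begin{lemma}[{\bf Constants}]\label{lem:const}
Polynomials of degree $0$ are estimable.
\end{lemma}
\begin{proof}
Write $\Phi$ as a combination of indicators of cosets $C\subseteq A\times G$. For fixed $C$, the sets $\{a:(a,c)\in C\}$ with $c\in G$ are pairwise equal or disjoint. Given independent labelings $h^1,\dots,h^\ell$, the empirical frequencies with which $F(h^j)$ lies in the distinct sets therefore have total expected squared error at most $1/\ell$. So, for a bounded $\ell$, the quantity $\max_c\frac1\ell\sum_j\Phi(F(h^j),c)$ has expectation within $\eps$ of $\opt(F)$.

This maximum is a simple function of the sample. Indeed, the average takes boundedly many values. By Lemma~\ref{lem:closure}, the probability that a uniform $c$ attains a given one is simple, and the maximum is determined by which of these probabilities are non-zero.
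\end{proof}

The next proof estimates power sums of first-level Fourier coefficients, in the spirit of~\cite{DMN}.

\begin{lemma}[{\bf Points}]\label{lem:point}
A single point is estimable.
\end{lemma}
\begin{proof}
Assume $\Phi\in[0,1]$. For $\gamma\in\Gamma$, put $\Phi_\gamma(h)=\Phi(F(h),\gamma)$ and $\chi_\gamma=\one_{\{\gamma\}}-1/|\Gamma|$. For $Y\subseteq[n]$, put $c_\gamma(Y)=\E_h\Phi_\gamma(h)\prod_{i\in Y}\chi_\gamma(h(i))$. Bessel's inequality gives $\sum_Yc_\gamma(Y)^2\le1$. We have
\[
\val(F,i)=\E_{\gamma,h}\Phi_\gamma(h)+a_i,\qquad\text{where }a_i=\sum_\gamma c_\gamma(\{i\}).
\]
The first term can be sampled. Also $|a_i|\le1$ and $\sum_ia_i^2\le|\Gamma|^2$. In particular $\max_ia_i\ge-o(1)$, so it suffices to estimate $a^*=\max\{0,\max_ia_i\}$.

Fix $m\ge2$, labels $\gamma_1,\dots,\gamma_m$ and a dyadic $\theta\in[0,1]$. Draw $h^1,\dots,h^m$ so that, independently at each coordinate $i$, their joint density is $1+\theta\prod_j\chi_{\gamma_j}(h^j(i))$. Each $h^j$ is uniform, and
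\[
\E\prod_j\Phi_{\gamma_j}(h^j)=\sum_Y\theta^{|Y|}\prod_jc_{\gamma_j}(Y).
\]
By Cauchy--Schwarz, $\sum_Y|\prod_jc_{\gamma_j}(Y)|\le1$. Comparing a small $\theta$ with $\theta=0$ therefore gives $\sum_i\prod_jc_{\gamma_j}(\{i\})$ up to an error $\theta$. Summing over the labels, we can estimate $\sum_ia_i^m$ to any accuracy.

We can thus estimate $Z=1+\sum_ia_i^2(1+a_i)^M$ for any bounded $M$. Since
\[
\max\{1,(a^*)^2(1+a^*)^M\}\le Z\le(1+|\Gamma|^2)(1+a^*)^M,
\]
the number $Z^{1/M}-1$ tends to $a^*$ uniformly as $M$ grows.
\end{proof}

\begin{lemma}[{\bf Tuples}]\label{lem:tuple}
If $X$ and $X'$ are estimable kinds of unknown, then so is $(X,X')$.
\end{lemma}
\begin{proof}
For fixed $X$, optimizing $X'$ is a problem with input $h\mapsto(F(h),X_h)$. The output of its estimator at $\iota$ is a simple function of $(F_\iota,X_\iota)$. This is a payoff for $X$, with input $\iota\mapsto F_\iota$, whose value at every $X$ is within $\eps$ of $\max_{X'}\val(F,(X,X'))$. Apply the estimator for $X$ to it.
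\end{proof}

\section{Passing to the Top Form}\label{sec:top}

From here through Section~\ref{sec:step}, let $d\ge1$ and assume Theorem~\ref{thm:general} for degree $d-1$. Fix a problem with payoff $\Phi\in[0,1]$ whose unknown is a degree-$d$ polynomial with values in $G$. Fix also $0<\eps\le1/4$.

A \emph{top form} is a map $T:\binom{[n]}d\to G$. A \emph{frame} in an alphabet $\Lambda$ is a tuple $s=(s_1,s_1',\dots,s_d,s_d')$ of distinct labels. A labeling $y\in\Lambda^n$ and a frame define disjointly supported vectors $v_j=\one_{y^{-1}(s_j)}-\one_{y^{-1}(s_j')}$. Put
\[
T(y;s)=\sum_{i_1,\dots,i_d\text{ distinct}}v_1(i_1)\cdots v_d(i_d)\,T(\{i_1,\dots,i_d\}).
\]

Assume that $\rho|\Lambda|$ and $(1-\rho)|\Lambda|$ are at least $d$. Fix points $\sigma^\omega\in\Omega(\Lambda)$, for $\omega\in\bool^d$, that agree outside $s$ and have $\sigma^\omega(s_j)=1-\omega_j$ and $\sigma^\omega(s_j')=\omega_j$. For $v:\Omega(\Lambda)\to G$ define
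\[
D_sv=\sum_\omega(-1)^{|\omega|}v(\sigma^\omega).
\]
For $|Y|\le d$, we have $D_sx^Y=0$ unless $Y$ has exactly one element in each pair $\{s_j,s_j'\}$. In that case $D_sx^Y$ is $-1$ raised to the number of primed elements of $Y$. Consequently, if $P$ has top form $T$, then $D_sP_y=T(y;s)$.

The next lemma adapts the leading-monomial argument of~\cite[Proposition 4.1]{ABSSW}.

\begin{lemma}[{\bf Top forms on a slice}]\label{lem:kernel}
Let $v:\Omega(\Lambda)\to G$ be degree-$d$, let $B'\subseteq\Lambda$, and let $N\le G$. Suppose that $D_sv\in N$ for every frame avoiding $B'$. Then $v$ has a degree-$d$ representation in which every $d$-set avoiding $B'$ has its coefficient in $N$.
\end{lemma}
\begin{proof}
Order $\Lambda$ with $B'$ first, and expand $v$ by Proposition~\ref{prop:ballot}. Suppose that some $d$-set avoiding $B'$ has its coefficient outside $N$. Choose such a set $\{s_1,\dots,s_d\}$ with the largest sum of positions. By the ballot property, we can greedily match each $s_j$ to a distinct later label $s_j'$ outside the set. The resulting frame avoids $B'$. Every other set contributing to $D_sv$ has a larger sum of positions, so its coefficient is in $N$. Hence $D_sv\notin N$, a contradiction.
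\end{proof}

For an input $F$ and a tuple $B\in[n]^r$, let $V(B,T)$ be the maximum of $\val(F,P)$ over polynomials whose top form agrees with $T$ on all $d$-sets avoiding $B$. For $N\le G$, put
\[
V_N(B,T)=\E_RV(B,T+R),
\]
where $R$ is a uniform $N$-valued top form. Always $V_N(B,T)\le\opt(F)$.

\begin{lemma}[{\bf A payoff for top forms}]\label{lem:top}
For bounded $r$ there are a bounded alphabet $\Lambda$, as large as we wish, and a simple $\Psi\in[0,1]$ with the following property for all $F$, $B\in[n]^r$, $N$ and $T$. Draw $\iota\in\Lambda^n$. Then draw $v$ uniformly among the degree-$d$ functions on $\Omega(\Lambda)$ that satisfy
\begin{equation}\label{eq:fiber}
D_sv\equiv T(\iota;s)\pmod N\qquad\text{for all frames $s$ avoiding }\iota(B).
\end{equation}
Then $|\E\Psi(F_\iota,\iota(B),v)-V_N(B,T)|\le\eps$.
\end{lemma}
\begin{proof}
Write $B=(i_1,\dots,i_r)$. The polynomials whose top form vanishes away from $B$ are exactly those of the form $Q_0+\sum_kx_{i_k}Q_k$, with every $Q_k$ degree-$(d-1)$. So, for fixed $P_0$ with top form $T_0$, the number $V(B,T_0)$ is the optimum of a problem with unknown $(Q_0,\dots,Q_r)$ and input $h\mapsto(F(h),h(B),(P_0)_h)$. Its payoff does not depend on $B$ or $P_0$. By induction, it has an $(\eps/2)$-estimator, whose output is a simple function $\Psi(F_\iota,\iota(B),(P_0)_\iota)$.

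Let $P_0$ be uniform among the polynomials whose top form is congruent to $T$ modulo $N$ away from $B$. Then the expected output is within $\eps/2$ of $V_N(B,T)$.

With probability $1-o(1)$, the labeling $\iota$ is surjective. It remains to show that $(P_0)_\iota$ is then uniform subject to~\eqref{eq:fiber}. Since $P\mapsto P_\iota$ is a homomorphism, it suffices to take $T=0$ and show that every $v$ satisfying~\eqref{eq:fiber} occurs. Represent $v$ by Lemma~\ref{lem:kernel} with $B'=\iota(B)$. For each label, choose a coordinate carrying it, from $B$ whenever possible. Substituting these coordinates for the variables of $v$ gives a suitable $P_0$.
\end{proof}

\section{Decoding the Top Form}\label{sec:decode}

Apply Lemma~\ref{lem:top} with $r=1$ and $N=0$, and call the resulting alphabet $\Lambda$. For a label $\nu$ and a tuple $g=(g_s)_s$ of elements of $G$, let $\psi(a,\nu,g)$ be the average of $\Psi(a,\nu,v)$ over degree-$d$ functions $v$ with $D_sv=g_s$ for all frames avoiding $\nu$. Let it be $0$ if there is no such $v$. By Lemma~\ref{lem:closure}, for a bounded $m$,
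\begin{equation}\label{eq:normal}
\psi(a,\nu,g)=\sum_{i=1}^m\lambda_i\,\one[\nu=\nu_i]\,\one[\varphi_i(a)+L_i(g)=0].
\end{equation}
Here the $\lambda_i$ are bounded, $\varphi_i$ is an affine map to a group $A_i$, and $L_i$ is a homomorphism to $A_i$ that ignores the frames containing $\nu_i$. None of these objects depends on $F$.

For a top form $T$ and $z\in\Lambda^n$, put
\begin{equation}\label{eq:J}
J_i^T(z)=L_i\big((T(z;s))_s\big)=\sum_{Y\in\binom{[n]}d}M_i(z(Y))\,T(Y).
\end{equation}
Here, for a set $E$ of at most $d$ labels, $M_i(E):G\to A_i$ is the homomorphism $c\mapsto L_i((D_s(cx^E))_s)$. It is zero if $|E|<d$ or $\nu_i\in E$. Fix the constants
\[
\kappa=\frac{\eps}{1+\sum_i|\lambda_i|},\qquad \theta=\frac{\kappa^2}4,\qquad \tau=\frac{\theta}{24\cdot4^d}.
\]

\subsection{The part that can be randomized}

Fix an input $F$ and an optimal polynomial $P^*$, with top form $T^*$. Put
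\[
Z_i(z)=\varphi_i(F_z)+J_i^{T^*}(z).
\]
Call a function on a product space \emph{regular} if conditioning on the values of any $d$ or fewer coordinates changes its law by at most $\tau$ in $\ell_2$.

For a tuple $B$ of $r$ distinct coordinates and $\beta\in\Lambda^r$, let $\mu_{i,\beta}$ be the law of $Z_i$ given $z(B)=\beta$. Call $\beta$ regular if every $Z_i$ is regular on this subcube.

\begin{claim}\label{clm:reg}
There is a tuple $B$ of bounded length, beginning with the coordinate $1$, for which at most a $\kappa$ fraction of the $\beta$ are irregular.
\end{claim}
\begin{proof}
Start with $B=(1)$. The energy $\sum_i\E_\beta\|\mu_{i,\beta}\|_2^2$ is at most $m$, and it does not decrease when $B$ grows. If too many $\beta$ are irregular, add to $B$ a witnessing set of at most $d$ coordinates for each of them. The energy rises by at least $\kappa\tau^2|\Lambda|^{-d}$, so this happens a bounded number of times.
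\end{proof}

Fix this $B$. Let $\cH$ be the set of pairs $(i,\beta)$ such that $\beta$ is regular and $\mu_{i,\beta}$ has an atom of mass at least $\kappa$. For such a pair, let $N_{i,\beta}\le A_i$ be generated by the elements $a$ with $\|\mu_{i,\beta}(\cdot+a)-\mu_{i,\beta}\|_\infty\le\theta$.

\begin{claim}\label{clm:stab}
We have $|N_{i,\beta}|\le2/\kappa$. Translation by any element of $N_{i,\beta}$ changes $\mu_{i,\beta}$ by at most $\kappa/2$ in $\ell_\infty$.
\end{claim}
\begin{proof}
A sum of at most $2/\kappa$ generators changes $\mu_{i,\beta}$ by at most $\kappa/2$. It therefore moves the large atom to an atom of mass at least $\kappa/2$, and so there are at most $2/\kappa$ such sums. The number of sums of at most $k$ generators grows strictly with $k$ until the subgroup is exhausted. Hence it is exhausted by $k=\lfloor2/\kappa\rfloor$.
\end{proof}

Define the subgroup
\begin{equation}\label{eq:N}
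N=\Big\{c\in G:\ M_i(E)c\in N_{i,\beta}\ \text{ for all }(i,\beta)\in\cH\text{ and }E\in\tbinom\Lambda d\Big\}.
\end{equation}

\begin{lemma}[{\bf Randomizing inside $N$}]\label{lem:fresh}
$V_N(B,T^*)\ge\opt(F)-5\eps$.
\end{lemma}
\begin{proof}
Put $W(T)=\E_z\psi(F_z,z(1),(T(z;s))_s)$. By Lemma~\ref{lem:top}, this is within $\eps$ of $V((1),T)$ for every $T$. In particular $W(T^*)\ge\opt(F)-\eps$. By~\eqref{eq:normal},
\[
W(T^*)=\E_\beta\sum_{i:\,\nu_i=\beta_1}\lambda_i\,\mu_{i,\beta}(0).
\]
Let $R$ be a uniform $N$-valued top form. For surjective $z$, equation~\eqref{eq:J} shows that $J_i^R(z)$ is uniform on the subgroup $N_i'=\sum_EM_i(E)N$, which does not depend on $z$. Up to an error $o(1)$, we therefore obtain $\E_RW(T^*+R)$ by replacing each $\mu_{i,\beta}(0)$ with the average of $\mu_{i,\beta}$ over $N_i'$.

If $(i,\beta)\in\cH$, then $N_i'\subseteq N_{i,\beta}$, and the change is at most $\kappa$ by Claim~\ref{clm:stab}. For the other pairs with $\beta$ regular, all values of $\mu_{i,\beta}$ are below $\kappa$. The irregular $\beta$ have total mass at most $\kappa$. Thus $\E_RW(T^*+R)\ge W(T^*)-3\eps$. Finally, since $B$ contains $1$,
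\[
V_N(B,T^*)\ge\E_RV((1),T^*+R)\ge\E_RW(T^*+R)-\eps.\qedhere
\]
\end{proof}

\subsection{Sampling along blocks}

Assign the coordinates independently and uniformly to blocks $I_1,\dots,I_t$, and put $I_S=\bigcup_{j\in S}I_j$. Given labelings $z$ and $u_j$, let $z^{S,j}$ agree with $z$ on $I_S$ and with $u_j$ elsewhere.

\begin{lemma}[{\bf Sampling along blocks}]\label{lem:blocks}
For every $\xi>0$ there are a bounded power of two $t$ and a bounded $\ell$ with the following property. Let $Z$ be a regular function on $\Lambda^{n'}$ with law $\mu$, and let $z,u_1,\dots,u_\ell$ be independent labelings. With probability at least $1-\xi$, simultaneously for all $S\subseteq[t]$ with $|S|\le d$, the empirical law of $Z(z^{S,1}),\dots,Z(z^{S,\ell})$ is within $\theta/4$ of $\mu$ in $\ell_2$.
\end{lemma}
\begin{proof}
Let $H(z)$ be the point mass at $Z(z)$, a unit vector. Let $H=\sum_YH_Y$ be its Efron--Stein decomposition, and put $w_Y=\E\|H_Y\|^2$. Then $H_\emptyset=\mu$ and $\sum_Yw_Y=1$. The law of $Z$ given $z|_{I_S}$ is $\sum_{Y\subseteq I_S}H_Y(z)$.

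Let $\bl(Y)$ be the set of blocks that meet $Y$, and let $\zeta>0$ be small. For each $S'$ with $1\le|S'|\le d$, split $\sum_{\bl(Y)=S'}H_Y$ into three parts.
\begin{itemize}
\item \emph{Terms with $|Y|>|S'|$.} Two of the first $\min\{|Y|,d+1\}$ elements of $Y$ must share a block. So the expected squared norms of these parts, summed over $S'$, total at most $(d+1)^2/t$.
\item \emph{Terms with $|Y|=|S'|$ and $w_Y<\zeta$.} Two distinct sets of equal size at most $d$ have the same $\bl$ with probability at most $d/t$. By hypercontractivity, the expected fourth powers of the norms, summed over $S'$, total $O_{d,|\Lambda|}(\zeta+d/t)$.
\item \emph{Terms with $|Y|=|S'|$ and $w_Y\ge\zeta$.} There are at most $1/\zeta$ such sets. With probability at least $1-d/(t\zeta^2)$, each $S'$ receives at most one of them. By regularity and inclusion--exclusion, $\|H_Y(z)\|\le2^d\tau$ for every $z$.
\end{itemize}
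Choose $\zeta$ small and then $t$ large. By Markov's inequality, with probability at least $1-\xi/2$, every part has norm at most $2^d\tau$. In that case each conditional law is within $3\cdot4^d\tau=\theta/8$ of $\mu$.

Given the blocks and $z$, the values $Z(z^{S,j})$ are independent samples from the conditional law. The expected squared $\ell_2$ error of their empirical law is at most $1/\ell$. Choose $\ell$ large and take a union bound over $S$.
\end{proof}

\subsection{The decoder}\label{sec:decoder}

We now describe a procedure that does not know $P^*$. It is given three things.
\begin{itemize}
\item \emph{Advice}: the length $r$ and a set $\cH\subseteq[m]\times\Lambda^r$. There are boundedly many possibilities.
\item \emph{Parameters} $\pi$: the blocks $I_1,\dots,I_t$, and labelings $u_{\beta,j}\in\Lambda^n$ for $\beta\in\Lambda^r$ and $0\le j\le\ell$. Together they form one random labeling. When $\beta$ is fixed, $z^{S,j}$ is formed using $u_{\beta,j}$.
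\item An \emph{unknown} $X$. It consists of a tuple $B\in[n]^r$, degree-$(d-1)$ polynomials $Q_{\beta,S,j,\sigma}$ for $\sigma\in\Omega(\Lambda)$, and constants. For each $(i,\beta)\in\cH$, the constants form two lists in $A_i$: a list $N_{i,\beta}$ of length $\lfloor2/\kappa\rfloor$, with repetitions allowed, and a list $c_1,\dots,c_\ell$.
\end{itemize}
Call $X$ \emph{valid} if the entries of $B$ are distinct and each list $N_{i,\beta}$ is a subgroup. For valid $X$, define $N$ by~\eqref{eq:N}.

The \emph{intended} advice, tuple $B$ and subgroups are those constructed above. The intended list $c_1,\dots,c_\ell$ is any list whose empirical law is within $\theta/4$ of $\mu_{i,\beta}$; one exists by Lemma~\ref{lem:blocks}. The intended polynomials are
\[
Q_{\beta,S,j,\sigma}(x)=P^*(x\text{ on }I_S,\ \sigma\circ u_{\beta,j}\text{ elsewhere})-P^*(x\text{ on }I_S,\ \sigma\circ u_{\beta,0}\text{ elsewhere}).
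\]
They are degree-$(d-1)$, because the monomials contained in $I_S$ cancel.

\paragraph{Decoding $J_i$.} Write $J_i=J_i^{T^*}$. The value $J_i(z)$ is a fixed homomorphic image of $P^*_z$. Applying that homomorphism to $(Q_{\beta,S,j,\sigma}(\sigma\circ z))_\sigma$ gives an element $\Delta_{S,j}$. For the intended unknown, $\Delta_{S,j}=J_i(z^{S,j})-J_i(z^{S,0})$.

Since $J_i$ is a sum of functions of $d$ coordinates, M\"obius inversion over the blocks gives
\begin{equation}\label{eq:mobius}
J_i(z)=\sum_{|S|\le d}\ \sum_{S'\subseteq S}(-1)^{|S\setminus S'|}J_i(z^{S',0}).
\end{equation}

Given $(i,\beta)\in\cH$ and $z$ with $z(B)=\beta$, the decoder proceeds as follows.
\begin{enumerate}
\item For each $S$ with $|S|\le d$, compute $b_j=\varphi_i(F_{z^{S,j}})+\Delta_{S,j}$ for $j\in[\ell]$.
\item Among the differences $c_k-b_j$, find the first element $a_S$ such that the empirical laws of $(b_j+a_S)_j$ and $(c_k)_k$ are within $\theta/2$ in $\ell_\infty$. Put $a_S=0$ if there is none.
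\item Return the right side of~\eqref{eq:mobius}, with $a_{S'}$ in place of $J_i(z^{S',0})$.
\end{enumerate}

\paragraph{Decoding the top form.} Let $\Lambda'$ be a bounded alphabet with $|\Lambda'|\ge(d+r+1)|\Lambda|$. Fix in $\Lambda'$ a frame $s^*=(s_1,s_1',\dots,s_d,s_d')$, a spare label $\diamond$, and an $r$-tuple $\beta^*$, all their labels being distinct.

Let $(i,\beta)\in\cH$, and let $E=\{\gamma_1,\dots,\gamma_d\}\subseteq\Lambda\setminus\{\nu_i\}$. Choose balanced maps $\sigma_\omega:\Lambda'\to\Lambda$, for $\omega\in\bool^d$, that agree outside $s^*$ and send $\beta^*$ to $\beta$. Require $\sigma_\omega$ to send $(s_j,s_j')$ to $(\gamma_j,\nu_i)$ if $\omega_j=0$, and to $(\nu_i,\gamma_j)$ if $\omega_j=1$. Then
\begin{equation}\label{eq:extract}
\sum_\omega(-1)^{|\omega|}J_i(\sigma_\omega\circ y)=M_i(E)\,T^*(y;s^*).
\end{equation}
To see this, use~\eqref{eq:J}. A set $Y$ cancels unless it has one coordinate labeled from each pair $\{s_j,s_j'\}$. For such a set, exactly one $\omega$ avoids the label $\nu_i$, and it has the correct sign.

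For $y\in\Lambda'^n$ with $y(B)=\beta^*$, evaluate the left side of~\eqref{eq:extract} with the decoder, for every $(i,\beta)$ and $E$. Then solve for $c\in G$ such that each $M_i(E)c$ is congruent to the corresponding result modulo $N_{i,\beta}$. By~\eqref{eq:N}, a solution is unique modulo $N$. Let $\Or(y)\in G/N$ be its class, or $0$ if there is no solution.

For any parameters and any valid $X$, this defines a function $\Or:\Lambda'^{[n]\setminus B}\to G/N$. By Remark~\ref{rem:lists}, a procedure can evaluate it from $F_{(\pi,y)}$ and $X_y$.

\begin{lemma}[{\bf Correctness of the decoder}]\label{lem:decoder}
For every $\eta'>0$ there are bounded $t,\ell$ and a probability $p>0$, with $1/p$ bounded, such that the following holds. With probability at least $p$ over $\pi$, the intended advice and unknown give
\[
\Pr_y\big[\Or(y)\ne T^*(y;s^*)\bmod N\big]\le\eta'.
\]
\end{lemma}
\begin{proof}
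Condition on $u_{\beta,j}(B)=\beta$ for all $\beta$ and $j$. This event has probability $|\Lambda|^{-r(\ell+1)|\Lambda|^r}$. Each $z=\sigma_\omega\circ y$ is uniform subject to $z(B)=\beta$, so Lemma~\ref{lem:blocks} applies to $Z_i$ on that subcube.

Suppose that its conclusion holds. We have $b_j=Z_i(z^{S,j})-J_i(z^{S,0})$. The large atom of $\mu_{i,\beta}$ occurs among the $c_k$ and among the $Z_i(z^{S,j})$, since $\kappa>\theta/4$. So $J_i(z^{S,0})$ is one of the differences examined in step~2, and it passes.

Conversely, if $a_S$ passes, then translation by $a_S-J_i(z^{S,0})$ changes $\mu_{i,\beta}$ by at most $\theta/4+\theta/2+\theta/4=\theta$. Hence $a_S\equiv J_i(z^{S,0})$ modulo $N_{i,\beta}$, and the decoder returns $J_i(z)$ modulo $N_{i,\beta}$.

The number of decoder calls in $\Or(y)$ is bounded independently of $t$ and $\ell$. Choose $\xi$ so that the total failure probability is at most $\eta'/2$. Markov's inequality over $\pi$ finishes the proof.
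\end{proof}

\section{Testing a Top Form}\label{sec:test}

A payoff can only use labelings with independent coordinates, and the test of Theorem~\ref{thm:ass} is not of this kind. We use the following variant, proved in Appendix~\ref{app:test}. Write $\partial_Ug(a)=g(a\oplus\one_U)-g(a)$.

\begin{lemma}[{\bf Testing with independent coordinates}]\label{lem:iid}
Fix $k$ and $0<p_0\le1/(2k+2)$. Put each coordinate independently into at most one of $U_1,\dots,U_{k+1}$, with probability $p_0$ for each set. Let $a\in\bool^n$ be uniform. If $\Pr[\partial_{U_1}\cdots\partial_{U_{k+1}}g(a)\ne0]\le\eta$, then $\delta_k(g)\le O_{k,p_0}(\eta)+o(1)$.
\end{lemma}

Let $\Lambda'=\bool^c$, $s^*$ and $\diamond$ be as in Section~\ref{sec:decoder}. Call the labels outside $s^*$ \emph{null}. We define \emph{checks} for a group-valued function $\Or$ on $\Lambda'^{n'}$.
\begin{enumerate}
\item \emph{Degree.} Regard $\Or$ as a function of $cn'$ bits. Run the test of Lemma~\ref{lem:iid} with $k=cd$ and a dyadic $p_0$.
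\item \emph{Null labels.} For each pair of null labels, draw $y$, and obtain $y'$ by exchanging these two labels on a uniformly random subset of the coordinates. Check that $\Or(y)=\Or(y')$.
\item \emph{Symmetry.} For each $j<j'$, obtain $y'$ from $y$ by exchanging $(s_j,s_j')$ with $(s_{j'},s_{j'}')$. Check that $\Or(y)=\Or(y')$.
\item \emph{Additivity.} For each $j$, draw $y$ and form $y^1,y^2,y^3$ as follows. A coordinate labeled $s_j$, $s_j'$ or $\diamond$ receives an independent uniform column of
\[
\begin{array}{c|cccccc}
y^1&s_j&s_j'&s_j&s_j'&\diamond&\diamond\\
y^2&\diamond&\diamond&s_j'&s_j&s_j&s_j'\\
y^3&s_j&s_j'&\diamond&\diamond&s_j&s_j'
\end{array}
\]
The other coordinates keep their labels. Check that $\Or(y^1)+\Or(y^2)=\Or(y^3)$.
\end{enumerate}
In each check, every query is uniform, and the coordinates are i.i.d.\ with dyadic probabilities. Moreover, for every null label other than $\diamond$, a given coordinate has that label in all the queries with positive probability.

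\begin{lemma}[{\bf Test for top forms}]\label{lem:test}
For every $\eps'>0$ there is $\eta>0$, independent of the group, such that for all large $n'$:
\begin{itemize}
\item (Completeness) Every function $y\mapsto T(y;s^*)$ passes every check with probability $1$.
\item (Soundness) If $\Or$ fails each check with probability at most $\eta$, then it is $\eps'$-close to such a function.
\end{itemize}
\end{lemma}
\begin{proof}
The function $T(y;s^*)$ has degree at most $cd$ in the bits of $y$. It is symmetric in the vectors $v_1,\dots,v_d$ and additive in each. In check~4, the three labelings have $v_j$ equal to $a+b$, $-b+b'$ and $a+b'$, for disjointly supported $a,b,b'$. This proves completeness.

For soundness, Lemma~\ref{lem:iid} gives a function $g$ of degree at most $cd$ within distance $O(\eta)+o(1)$ of $\Or$. Then $g$ fails each of the other checks with probability $O(\eta)+o(1)$. The difference between the two sides of such a check is a polynomial of bounded degree in the random bits used. For small $\eta$, the distance lemma shows that it vanishes identically.

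By check~2, $g$ depends only on $(v_1,\dots,v_d)$. Fix all these vectors but $v_j$. Check~4 gives $g(a+b)+g(-b+b')=g(a+b')$ whenever all the supports are disjoint. Taking $b=b'=0$ gives $g(0)=0$. Taking $a=b'=0$ gives $g(-b)=-g(b)$. Taking $b'=0$ then gives $g(a+b)=g(a)+g(b)$. So $g$ is determined by its values on tuples of distinct unit vectors. These values are symmetric by check~3, and they define the required $T$.
\end{proof}

\section{Putting Everything Together: The Cube}\label{sec:put}

\subsection{The inductive step}\label{sec:step}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $d=0$ is Lemma~\ref{lem:const}, so we continue with the setting of Section~\ref{sec:top}.

For each choice of advice $(r,\cH)$, choose constants in the following order. Take $\Lambda'$ and $\Psi'$ from Lemma~\ref{lem:top} for this $r$, with $|\Lambda'|\ge\max\{(d+r+1)|\Lambda|,\,r^2/\eps\}$. Put $\eps'=\eps(2|\Lambda'|)^{-2d}$, and take $\eta$ from Lemma~\ref{lem:test}. Choose $\eta'$ sufficiently small in terms of these quantities. Finally take $t,\ell,p$ from Lemma~\ref{lem:decoder}.

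For fixed parameters $\pi$, the following procedure defines a payoff for the unknown $X$ of Section~\ref{sec:decoder}. To \emph{abort} is to output $0$.
\begin{enumerate}
\item Draw $\iota\in\Lambda'^n$. Abort if $\iota(B)$ has a repeated label, or if some list $N_{i,\beta}$ is not a subgroup.
\item For each frame $s$ avoiding $\iota(B)$, choose a permutation $\sigma$ of $\Lambda'$ that sends $s$ to $s^*$ and $\iota(B)$ to $\beta^*$. Put $g_s=\Or(\sigma\circ\iota)$.
\item Draw a uniform degree-$d$ function $v$ on $\Omega(\Lambda')$ with $D_sv\equiv g_s\pmod N$ for all these frames. Put $w=\Psi'(F_\iota,\iota(B),v)$, or $w=0$ if there is no such $v$.
\item Run each check once on $\Or$. To do so, draw its queries repeatedly until all of them equal $\beta^*$ on $B$. Abort if a bounded number of attempts does not suffice.
\item Output $w-\eta^{-1}\cdot(\text{number of failed checks})$.
\end{enumerate}
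Let $y$ collect all the labelings drawn. By Lemma~\ref{lem:closure}, the expected output given $y$ is a simple function of $(F_{(\pi,y)},X_y)$. This is the \emph{derived problem}, with input $y\mapsto F_{(\pi,y)}$. It is estimable by the induction hypothesis and Lemmas~\ref{lem:const} to~\ref{lem:tuple}.

An invalid $X$ has value $0$. For valid $X$, we can make the abort probability at most $2\eps$. Given no abort, every call to $\Or$ is at a uniform point of $\Lambda'^{[n]\setminus B}$, every check has its prescribed distribution, and the law of $\iota$ is within $\eps$ of uniform. Below, $O(\eps)$ hides only an absolute constant.

\paragraph{Soundness.} Let the advice and $\pi$ be arbitrary, and suppose that $X$ has positive value. Since $w\le1$, each check fails with probability less than $\eta$. By Lemma~\ref{lem:test}, $\Or$ is $\eps'$-close to $T(\cdot\,;s^*)\bmod N$ for some top form $T$ on $[n]\setminus B$. We extend $T$ arbitrarily to $[n]$.

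There are at most $|\Lambda'|^{2d}$ frames. So, except with probability $\eps$, we have $g_s\equiv T(\iota;s)$ for all frames in step~2. By Lemma~\ref{lem:top}, the value of $X$ is at most
\begin{equation}\label{eq:sound}
V_N(B,T)+O(\eps)\le\opt(F)+O(\eps).
\end{equation}
Since $\opt(F)\ge0$, the last bound also holds when the value of $X$ is not positive.

\paragraph{Completeness.} Take the intended advice and unknown, and take $\pi$ as in Lemma~\ref{lem:decoder}. The number of calls to $\Or$ does not depend on $\eta'$. So, for small $\eta'$, the expected penalty is at most $\eps$, and all the $g_s$ are correct with probability at least $1-\eps$. By Lemmas~\ref{lem:top} and~\ref{lem:fresh}, the value is at least
\[
V_N(B,T^*)-O(\eps)\ge\opt(F)-O(\eps).
\]

\paragraph{The estimator.} For each choice of advice, draw $\lceil p^{-1}\ln(1/\eps)\rceil$ independent copies of $\pi$. Estimate the optimum of each derived problem to within $\eps$, with total failure probability at most $\eps$. Output the largest estimate, clipped to $[0,1]$.

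By soundness and completeness, the expected output is within $O(\eps)$ of $\opt(F)$. The output is a simple function of the view of $F$ at one labeling over a bounded alphabet. Rescaling $\eps$ completes the induction.
\end{proof}

\subsection{Arbitrary Abelian groups}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
First let $G$ be finite. Take $\rho=1/2$, $\Gamma=\bool$, $F=f$ and $\Phi(a,v)=\one[a=v(\mathrm{id})]$. Then $\opt(F)=1-\delta_d(f)$, and Theorem~\ref{thm:general} applies. Since alphabets may be enlarged, one alphabet $\Lambda$ works for all finite groups.

Now let $G$ be arbitrary, and fix $n$. We seek a $[0,1]$-valued function $\Psi$ of the view such that
\[
\big|\E_\iota\Psi(f_\iota)-(1-\delta_d(f))\big|\le\eps\qquad\text{for every }f.
\]
Each $f$ imposes a closed condition on $\Psi$ in the product topology. By compactness, it suffices to satisfy finitely many of these conditions at once.

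Given finitely many functions, let $G_0$ be generated by their values and by the coefficients of their nearest polynomials. Their distances are the same over $G_0$ as over $G$. For $D\subseteq\bool^n$, let $C_D\le G_0^D$ be the subgroup of degree-$d$ functions on $D$. The group $G_0^D/C_D$ is finitely generated, so a non-zero element of it is not divisible by every positive integer.

Hence there is a single $k\ge1$ such that, for each of our functions and each $D$, the condition $f|_D\notin C_D$ persists modulo $kG_0$. The distances are therefore unchanged over the finite group $G_0/kG_0$. The estimator for this group satisfies the given conditions.

Finally, averaging $O(\eps^{-2})$ runs gives an estimate within $2\eps$ with probability at least $2/3$.
\end{proof}

\section{Slices}\label{sec:slices}

Fix $q\ge2$, put $K=q^d$, and write $\ex(x)=e^{2\pi ix}$. For even $L\ge2K$, let $U=\bool^L_{L/2}$ and $U'=\bool^L_{L/2+K}$. The next lemma is proved in Appendix~\ref{app:period}, by the method of Bourgain~\cite{Bou} and of Green, Roy and Straubing~\cite{GRS}.

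\begin{lemma}[{\bf Periodicity}]\label{lem:period}
For every degree-$d$ function $R:\bool^L\to\Z_q$,
\[
\Big|\E_{y\in U}\ex(R(y)/q)-\E_{y\in U'}\ex(R(y)/q)\Big|=O_{q,d}(L^{-1/2}).
\]
\end{lemma}

This lets us express agreement on $U$ through values on $U'$.

\begin{lemma}[{\bf Local dense model}]\label{lem:model}
For every $\eps>0$ there are $L$ and real numbers $c(y',\lambda)$, for $y'\in U'$ and $\lambda\in\Z_q^U$, that depend only on $d,q,\eps$ and have the following property. For every finite $G$ with $qG=0$, every $g:U\to G$ and every degree-$d$ function $R:\bool^L\to G$,
\[
\Big|\Pr_{y\in U}[R(y)=g(y)]-\E_{y'\in U'}\sum_\lambda c(y',\lambda)\,\one\big[R(y')=\langle\lambda,g\rangle\big]\Big|\le\eps.
\]
\end{lemma}
\begin{proof}
Choose $L$ so that the bound in Lemma~\ref{lem:period} is at most $\eps^2$. First consider $\Z_q$-valued polynomials $R$. Fix $a\in\Z_q^U$. We claim that the function $R\mapsto\E_{y\in U}\ex((R(y)-a(y))/q)$ is within $\eps$, in the supremum norm, of the span of the functions $R\mapsto\ex(R(y')/q)$ with $y'\in U'$.

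Let $\nu$ be a complex measure on polynomials, of total variation at most $1$, that annihilates this span. Put $\widehat\nu(y)=\sum_R\nu(R)\ex(R(y)/q)$, so that $\widehat\nu$ vanishes on $U'$. Expanding the squares and applying Lemma~\ref{lem:period} to differences of polynomials gives
\[
\E_U|\widehat\nu|^2=\E_U|\widehat\nu|^2-\E_{U'}|\widehat\nu|^2\le\eps^2.
\]
So $\nu$ pairs with our function to at most $\eps$ in absolute value, and the claim follows by duality.

Write the approximation as $\E_{y'}c_a(y')\ex(R(y')/q)$, and take the Fourier expansion in $a$:
\[
c_a(y')=\sum_\lambda c(y',\lambda)\ex(-\langle\lambda,a\rangle/q).
\]
For general $G$, apply the approximation to $\chi\circ R$ with $a=\chi\circ g$, and average over all homomorphisms $\chi:G\to\Z_q$. The average of $\ex(\chi(b)/q)$ is $\one[b=0]$, which gives the stated inequality. Finally, replace the coefficients by their real parts.
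\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $G$ be finite, and take $L$ from Lemma~\ref{lem:model}. Fix a power of two $M\ge L/\alpha$, and let $\rho$ be the least multiple of $1/M$ with $\rho n\ge k$. There are boundedly many possible $\rho$, all in $(0,1)$.

\paragraph{A random embedding.} Choose $m$ uniformly among the $\lfloor\sqrt n\rfloor$ integers following $\lceil(\rho n-k)/K\rceil$. Choose $L$ uniformly random disjoint subsets of $[n]$ of size $m$. On the remaining coordinates, choose a uniform string of weight $k-mL/2$. This is possible because $mL/2\le\alpha n/2+O(\sqrt n)$. For $y\in\bool^L$, let $x(y)$ be the point that has the constant value $y_j$ on the $j$-th subset and equals this string elsewhere.

For each $y\in U$, the point $x(y)$ is uniform on $\bool^n_k$. For each $y'\in U'$ and given $m$, the point $x(y')$ is uniform on $\bool^n_{k+Km}$. If $P$ is degree-$d$, then so is $y\mapsto P(x(y))$. Let $y'\in U'$ be uniform, let $x'=x(y')$, and let $g=(f(x(y)))_{y\in U}$. Lemma~\ref{lem:model} gives
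\begin{equation}\label{eq:transfer}
\Big|\Pr_{x\in\bool^n_k}[P(x)=f(x)]-\E\sum_\lambda c(y',\lambda)\,\one\big[P(x')=\langle\lambda,g\rangle\big]\Big|\le\eps
\end{equation}
for every degree-$d$ polynomial $P$.

The weight of $x'$ is uniform on $\lfloor\sqrt n\rfloor$ values, all within $O(\sqrt n)$ of $\rho n$. By Stirling's formula, the law of $x'$ has a density $\Delta$ with respect to the $\rho$-biased product measure, and $\Delta$ is at most a bounded constant $C_0$.

\paragraph{A problem on the cube.} Let $\Gamma=\Gamma_1\times\Gamma_2$, and let $\sigma_0\in\Omega(\Gamma)$ depend only on the first factor. Define $F(h)$ as follows, using the $\Gamma_2$-part of $h$ as a random seed. Put $x'=\sigma_0\circ h$. With probability $\Delta(x')/C_0$, sample the embedding and $y'$ conditioned on $x(y')=x'$, and set $F(h)=(y',g)$. Otherwise set $F(h)=\bot$.

There are $2^{O_L(n)}$ possible outcomes, so a bounded $\Gamma_2$ allows us to do this with statistical error $o(1)$. We encode the symbols $y'$ and $\bot$ in a bounded group. Define the simple payoff
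\[
\Phi((y',g),v)=C_0\sum_\lambda c(y',\lambda)\,\one[v(\sigma_0)=\langle\lambda,g\rangle],\qquad\Phi(\bot,v)=0.
\]
By~\eqref{eq:transfer}, for every $P$ the value $\val(F,P)$ is within $\eps+o(1)$ of the agreement of $P$ with $f$ on the slice. A query to $F$ costs at most $|U|$ queries to $f$. So Theorem~\ref{thm:general} proves the result for finite $G$.

The distribution of the queries can be taken to be independent of $G$. The compactness argument of Section~\ref{sec:infinite} then extends the result to every $G$ with $qG=0$.
\end{proof}

\section{Finding the Polynomial}\label{sec:find}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
We show that, for a fixed problem over fixed finite groups, an unknown with value at least $\opt(F)-O(\eps)$ can be found efficiently. All payoffs are now finite tables, which we round and hard-wire. The value of a candidate can be estimated by sampling, so any constant success probability can be amplified.

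For a constant or a point, try every candidate. For a pair $(X,X')$, first solve the problem for $X$ constructed in Lemma~\ref{lem:tuple}, and then solve for $X'$.

For a polynomial of degree $d\ge1$, draw the parameters as in Section~\ref{sec:step}. Solve each derived problem recursively, and keep the best solution $X$. Its value is at least $\opt(F)-O(\eps)$. If this value is not positive, then any polynomial is an acceptable answer. Otherwise, the soundness argument gives a top form $T$ such that $\Or$ is $\eps'$-close to $T(\cdot\,;s^*)\bmod N$. By~\eqref{eq:sound}, $V_N(B,T)\ge\opt(F)-O(\eps)$.

We recover $T\bmod N$ away from $B$ as follows. Given distinct $i_1,\dots,i_d\notin B$, draw $y$. Obtain $y^\omega$ by relabeling $i_j$ with $s_j$ if $\omega_j=0$, and with $\diamond$ if $\omega_j=1$. Then
\[
T(\{i_1,\dots,i_d\})=\sum_{\omega\in\bool^d}(-1)^{|\omega|}T(y^\omega;s^*).
\]
Each $y^\omega$ is uniform on a set of density $|\Lambda'|^{-d}$. So evaluating the sum with $\Or$ gives the wrong answer with probability at most $(2|\Lambda'|)^d\eps'\le1/4$. Majority votes over $O(\log n)$ trials recover all the coefficients.

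Now draw $P_0$ as in the proof of Lemma~\ref{lem:top}. The optimum of the remaining degree-$(d-1)$ problem has mean $V_N(B,T)$ and never exceeds $\opt(F)$. By Markov's inequality, it is at least $\opt(F)-O(\eps)$ with probability at least $9/10$. Solve this problem recursively.

There are boundedly many recursive calls. Apart from these, each call makes $O(n^d\log n)$ oracle queries. Every such query needs boundedly many queries to the original input and boundedly many evaluations of explicit polynomials. The total time is therefore $n^{O(d)}$, up to a constant factor.

For the cube, apply this to the problem in Section~\ref{sec:infinite}. For a slice, apply it to the problem in Section~\ref{sec:slices}, whose input is computable in polynomial time and which approximately preserves the agreement of every polynomial.
\end{proof}

\begin{thebibliography}{ABSSW26}

\bibitem[ABPSS25]{ABPSS} P. Amireddy, A. R. Behera, M. Paraashar, S. Srinivasan and M. Sudan. Low degree local correction over the Boolean cube. SODA 2025. arXiv:2411.07374.

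\bibitem[ABSSW26]{ABSSW} P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan and S. V. Willumsgaard. Low-degree testing over Boolean slices. arXiv:2608.21730, 2026.

\bibitem[AKKLR05]{AKKLR} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron. Testing Reed--Muller codes. \emph{IEEE Trans. Inform. Theory}, 2005.

\bibitem[ARS02]{ARS} R. Anstee, L. R\'onyai and A. Sali. Shattering news. \emph{Graphs and Combinatorics}, 2002.

\bibitem[ASS23]{ASS} P. Amireddy, S. Srinivasan and M. Sudan. Low-degree testing over grids. RANDOM 2023. arXiv:2305.04983.

\bibitem[BC25]{BC} J. Bri\"et and D. Castro-Silva. A near-optimal quadratic Goldreich--Levin algorithm. arXiv:2505.13134, 2025.

\bibitem[BLR93]{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.}, 1993.

\bibitem[Bou05]{Bou} J. Bourgain. Estimation of certain exponential sums arising in complexity theory. \emph{C. R. Math.} 340:627--631, 2005.

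\bibitem[BSS20]{BSS} M. Bafna, S. Srinivasan and M. Sudan. Local decoding and testing of polynomials over grids. \emph{Random Structures Algorithms}, 2020.

\bibitem[BV10]{BV} A. Bogdanov and E. Viola. Pseudorandom bits for polynomials. \emph{SIAM J. Comput.}, 2010.

\bibitem[CS26]{CS} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.

\bibitem[DDGKS17]{DDGKS} R. David, I. Dinur, E. Goldenberg, G. Kindler and I. Shinkar. Direct sum testing. \emph{SIAM J. Comput.}, 2017.

\bibitem[DMN19]{DMN} A. De, E. Mossel and J. Neeman. Junta correlation is testable. FOCS 2019.

\bibitem[GL89]{GL} O. Goldreich and L. Levin. A hard-core predicate for all one-way functions. STOC 1989.

\bibitem[GRS05]{GRS} F. Green, A. Roy and H. Straubing. Bounds on an exponential sum arising in Boolean circuit complexity. \emph{C. R. Math.} 341:279--282, 2005.

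\bibitem[HL13]{HL} H. Hatami and S. Lovett. Estimating the distance from testable affine-invariant properties. FOCS 2013. arXiv:1306.0649.

\bibitem[KLMZ24]{KLMZ} G. Kalai, N. Lifshitz, D. Minzer and T. Ziegler. A dense model theorem for the Boolean slice. FOCS 2024. arXiv:2402.05217.

\bibitem[KLT23]{KLT} D. Kim, A. Li and J. Tidor. Cubic Goldreich--Levin. SODA 2023. arXiv:2207.13281.

\bibitem[LMRR26]{LMRR} H. Larsen, T. Mittal, S. Richelson and S. Roy. Low soundness linearity testing on the half-slice. arXiv:2605.26450, 2026.

\bibitem[OD14]{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[PRR06]{PRR} M. Parnas, D. Ron and R. Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. System Sci.}, 2006.

\bibitem[TW14]{TW} M. Tulsiani and J. Wolf. Quadratic Goldreich--Levin theorems. \emph{SIAM J. Comput.}, 2014.

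\bibitem[TZ10]{TZ} T. Tao and T. Ziegler. The inverse conjecture for the Gowers norm over finite fields via the correspondence principle. \emph{Analysis \& PDE}, 2010.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:test}}\label{app:test}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
Let $C_1,\dots,C_{k+1}$ be uniformly random disjoint sets of any prescribed sizes $m_1,\dots,m_{k+1}$. We first show that
\begin{equation}\label{eq:sizes}
\Pr[\partial_{C_1}\cdots\partial_{C_{k+1}}g(a)\ne0]=O(\eta)+o(1).
\end{equation}
We use the identity $\partial_{U\triangle U'}g(a)=\partial_Ug(a)+\partial_{U'}g(a\oplus\one_U)$. By splitting each $C_j$ into boundedly many pieces, we may assume $m_j\le p_0n$.

Draw $(n_1,\dots,n_{k+1})$ with the law of the sizes of the sets in the test. Then choose uniformly random pairs $(U_j,U_j')$, with the sets $U_j\cup U_j'$ disjoint, such that
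\[
|U_j|=n_j,\qquad|U_j'|=n_j+(m_j\bmod2),\qquad|U_j\triangle U_j'|=m_j.
\]
This is possible when $n_j\ge m_j/2$ for all $j$ and $\sum_j(n_j+\lceil m_j/2\rceil)\le n$. These conditions hold with probability $1-o(1)$.

Put $C_j=U_j\triangle U_j'$. The identity expresses the difference in~\eqref{eq:sizes} as a sum of $2^{k+1}$ differences, each at a uniform base point and each using one set from every pair. Shifting the multinomial vector $(n_j)$ by a bounded vector changes its law by $o(1)$ in total variation. So each term is non-zero with probability at most $\eta+o(1)$. This proves~\eqref{eq:sizes}.

Now run the test of Theorem~\ref{thm:ass} on $g$ composed with a random permutation of the coordinates and a random shift. This does not change $\delta_k(g)$. For a fixed query set, group the coordinates by their values in the queries. There are boundedly many classes, and all the queries lie in the subcube obtained by flipping whole classes.

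If every $(k+1)$-fold difference in this subcube vanishes, then $g$ agrees there with a degree-$k$ function on $\bool^n$, and the test accepts. There are boundedly many such differences, and each is covered by~\eqref{eq:sizes}. Hence $\delta_k(g)/2\le O(\eta)+o(1)$.
\end{proof}

\section{Proofs from Section~\ref{sec:slices}}\label{app:period}

\begin{proof}[Proof of Lemma~\ref{lem:period}]
Put $S_R(\theta)=\E_{y\in\bool^L}\ex(R(y)/q+\theta|y|)$. Let $M_d(L,\theta)$ be the maximum of $|S_R(\theta)|$ over degree-$d$ functions $R$. We claim that
\begin{equation}\label{eq:expsum}
M_d(L,\theta)^{q^d}\le\Big(1-2^{-(q-1)d}\big(1-|\cos(\pi q^d\theta)|\big)\Big)^L.
\end{equation}
For $d=0$ this is an equality.

For $d\ge1$, write $S_R(\theta)^q$ as an average over independent points $y^1,\dots,y^q$. Let $I$ be the set of coordinates on which they all agree, and condition on $I$ and on all values outside $I$. As a function of the common values on $I$, the sum $\sum_jR(y^j)$ is degree-$(d-1)$, because its degree-$d$ coefficients are multiples of $q$. Therefore
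\[
M_d(L,\theta)^q\le\E_IM_{d-1}(|I|,q\theta).
\]
Each coordinate lies in $I$ independently with probability $2^{1-q}$. Jensen's inequality and induction now give~\eqref{eq:expsum}.

Hence $|S_R(\theta)|\le\exp(-cL\|K\theta\|^2)$, where $c=c(q,d)>0$ and $\|\cdot\|$ is the distance to the nearest integer. Let $p_w=2^{-L}\binom Lw$, and let $b_w$ be the average of $\ex(R/q)$ on the slice of weight $w$. Then $p_wb_w=\int_0^1S_R(\theta)\ex(-w\theta)\,d\theta$, and so
\[
|p_wb_w-p_{w+K}b_{w+K}|\le\int_0^1|S_R(\theta)|\,|1-\ex(K\theta)|\,d\theta=O_{q,d}(1/L).
\]
For $w=L/2$, we have $p_w=\Theta(L^{-1/2})$ and $p_{w+K}/p_w=1+O_{q,d}(1/L)$. Dividing by $p_w$ proves the lemma.
\end{proof}

\end{document}
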